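\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\Large \bf Dynamics of charges, branching of solutions\\ and constants of motion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} \bf Abstract \end{center}

\begin{quote}
Loutsenko conjectured that the first-order dynamics of two species of Coulomb
charges with ratio $-\Lambda$ has a complete set of rational constants of motion
for every real $\Lambda$. We prove that for five or more charges this is so only
when $\Lambda=\pm1$. For large systems, with any number of species, we determine
all rational constants of motion: there are none besides the obvious ones.
\end{quote}

\section*{I. Introduction. Calogero-Moser dynamics of charges}

In the papers \cite{L1,L2} I. Loutsenko regarded equilibria of charges in the
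complex plane as fixed points of the flow
\begin{equation}
\frac{dz_i}{dt}=\sum_{j\ne i}\frac{Q_j}{z_i-z_j},\qquad i=1,\dots,N,
\label{flow}
\end{equation}
and asked whether this flow is integrable. Here the $Q_i$ are real and nonzero.
As in \cite{L1}, {\it integrable} means that there are $2N-1$ functionally
independent real constants of motion, rational in the $z_i$ and their conjugates
$z_i^*$. For two species, $n$ charges of value $1$ and $m$ charges of value
$-\Lambda$, he conjectured integrability for all real $\Lambda$. He also asked
what distinguishes the flow at $\Lambda=2$. This is the ratio which, like
$\Lambda=1$, has infinite chains of equilibria \cite{L1,LY}.

Three constants are always present. The moments $P_k=\sum_iQ_iz_i^k$ satisfy
\begin{equation}
\dot P_1=0,\qquad \dot P_2=2L,\qquad \dot P_3=3\Big(P_0P_1-\sum_iQ_i^2z_i\Big),
\qquad L=\sum_{i<j}Q_iQ_j,
\label{moments}
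\end{equation}
so ${\rm Re}\,P_1$, ${\rm Im}\,P_1$ and ${\rm Im}\,P_2$ are conserved. When $L=0$,
so is ${\rm Re}\,P_2$.

The conjecture is true for $\Lambda=\pm1$ \cite{L2}, and we recall why.
Differentiation of (\ref{flow}) gives
$$
\ddot z_i=-\sum_{j\ne i}\frac{Q_j(Q_i+Q_j)}{(z_i-z_j)^3}.
$$
If all $Q_i=\pm1$, the positive and the negative charges obey two separate
Calogero-Moser systems \cite{M}. The positions in each are the eigenvalues of a
matrix linear in $t$ \cite{OP}. Hence their power sums are polynomials
$s_a(z,t)$ in $t$, with coefficients rational in the initial point $z$. Take a
nonconstant one, $A_dt^d+A_{d-1}t^{d-1}+\dots$, and put $\theta=A_{d-1}/(dA_d)$.
Then $\dot\theta=1$, and all coefficients of the polynomials
$s_a(z,t-\theta(z))$ are conserved. Together with $\theta$ they determine $z$ up
to permutations, so $N-1$ of them are independent. Their real and imaginary
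parts, and ${\rm Im}\,\theta$, are the required constants.

We show that this situation is exceptional. For two species and $N\ge5$ the flow
is integrable only if $\Lambda=\pm1$. Smaller systems are classified as well,
except for finitely many possible values of $\Lambda$ in one four-body case
(Proposition \ref{classification}). If $n,m\ge4$, $N\ge9$ and $\Lambda\ne\pm1$,
every rational constant of motion is a function of the obvious ones. This last
statement is proved for any number of species (Proposition \ref{none}).

The obstruction we use is the branching of solutions in complex time. In
Hamiltonian mechanics this principle was developed by Kozlov \cite{Ko} and Ziglin
\cite{Z}, and the test by exponents of self-similar solutions is due to Yoshida
\cite{Y}. Calogero, G\'omez-Ullate, Santini and Sommacal \cite{CGSS} studied the
branching of a related first-order three-body model. Our main computation, at two
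simultaneous collisions, is analogous to the finite smoothness of simultaneous
binary collisions in celestial mechanics found by Mart\'{\i}nez and Sim\'o
\cite{MS}. Non-integrability results for second-order inverse-square systems,
such as \cite{JT}, do not decide the present question, because (\ref{flow})
describes only an invariant submanifold of such a system.

\section*{II. Constants of motion and monodromy}

Let $z$ be a point with distinct coordinates. Take a closed path in the complex
$t$-plane, starting at $0$, along which the solution with initial value $z$ can
be continued without collisions. The same path serves for nearby initial values.
It therefore defines a germ $M$ of a biholomorphic map at $z$, which we call a
{\it monodromy map}. Monodromy maps commute with the flow, and their compositions
are again monodromy maps.

Let $\mathcal F$ be the field of rational functions $F(z)$ such that $F\circ M=F$
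for all monodromy maps. It contains $P_1$ and $P_2$, and it is closed under
differentiation along the flow. We say that the flow has {\it bounded branching}
if, for some $D$, there are at most $D$ different monodromy maps at every point.

\begin{lemma}
Let $R(z,w)$ be rational, and let $R(z,z^*)$ be a constant of motion. Then
$R(\cdot,w)\in\mathcal F$ for generic $w$. An integrable flow has bounded
branching.
\label{bounded}
\end{lemma}

Proof: By analytic continuation, $R$ is constant along any pair of solutions
$z(t),w(t)$. Fix a closed path. If the distances between the $w_i$ are large
enough, $w(t)$ is holomorphic in a disc containing the path and returns to its
initial value. Thus $R(Mz,w)=R(z,w)$ on an open set of $w$, and hence for all $w$.

Suppose there are $2N-1$ independent functions $R_a$. At a generic point the
common kernel of the $dR_a$ is spanned by the vector $(\dot z,\dot w)$, and
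$\dot w\ne0$. So for a generic fixed $w$ the map $z\mapsto(R_a(z,w))$ has rank
$N$. This gives a rational map $F=(F_1,\dots,F_N)$ with components in
$\mathcal F$ and nonzero Jacobian. By B\'ezout's theorem its fibres have at most
$D$ isolated points, for some $D$.

If there were $D+1$ different monodromy maps at some point, they would take
different values at a generic nearby point $z$. All these values would be
isolated points of the fibre of $F$ through $z$, which is impossible.

\begin{lemma}
If the flow has bounded branching, so has the flow of any subset of the charges.
\label{subset}
\end{lemma}

Proof: Suppose that the subset has $D+1$ different monodromy maps at a point
$\zeta$. Moving $\zeta$ slightly, we may assume that their values differ. Place
the charges of the subset at $z_j=\varepsilon\zeta_j$ and the others at fixed
distinct nonzero points, and put $t=\varepsilon^2T$. As $\varepsilon\to0$ the
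other charges stop moving, and the equations for $\zeta(T)$ tend to those of the
subset. For small $\varepsilon$ the same $D+1$ paths therefore give different
monodromy maps of the whole system.

\section*{III. Simultaneous collisions}

We call two charges an {\it unequal pair} if their absolute values differ.
Suppose that $k\ge2$ disjoint unequal pairs are chosen. Let the $i$th pair consist
of charges $q_i,q_i'$ at the points $z,z'$, and put
$$
S_i=q_i+q_i',\quad g_i=q_iq_i',\quad u_i=z-z',\quad
x_i=\frac{q_iz+q_i'z'}{S_i},\quad b_i=\frac{g_i}{S_i}u_i^2.
$$
The positions of the remaining charges are denoted by $y_l$, and $Y=(x,y)$. We
study the flow near $u=0$ by setting
$$
u=\varepsilon\hat u,\qquad b=\varepsilon^2\hat b,\qquad t=\varepsilon^2T.
$$

\begin{lemma}
Take a point $(\hat u,Y)$ at which the coordinates of $Y$ are distinct and the
numbers $T_i=-\hat u_i^2/(2S_i)$ are distinct and nonzero. For $i<j$ there is a
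monodromy map $M_{ij}$, holomorphic in $(\hat u,Y,\varepsilon)$ near this point
and $\varepsilon=0$, which changes the coordinates $(b,Y)$ by
\begin{equation}
\varepsilon^8\kappa_{ij}\left(\frac{\partial}{\partial b_i}
+\frac{\partial}{\partial b_j}-U_{ij}+O(\varepsilon)\right),\quad
U_{ij}=\frac1{x_i-x_j}\left(\frac1{S_i}\frac{\partial}{\partial x_i}
-\frac1{S_j}\frac{\partial}{\partial x_j}\right).
\label{shift}
\end{equation}
Here $\kappa_{ij}(\hat u,Y)\ne0$, and $O(\varepsilon)$ refers to the components in
the basis $\partial/\partial b,\ \partial/\partial Y$.
\label{collision}
\end{lemma}

Proof: The flow is the gradient of $E=\sum_{i<j}Q_iQ_j\ln(z_i-z_j)$ in the metric
$\sum Q_i\,dz_i^2$. This metric stays diagonal in the new coordinates, with weight
$g_i/S_i$ for $u_i$ and weight $S_i$ for $x_i$. Write
$$
E=\sum_ig_i\ln u_i+\sum_IE_I(Y)u^I,
$$
where $I$ is a multi-index. The interaction is pairwise, so $I$ has at most two
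nonzero entries. No entry equals $1$, because a pair has no dipole moment about
$x_i$. The third moment of the pair about $x_i$ is $g_i(q_i'-q_i)u_i^3/S_i^2$.
Expanding the logarithms, we find that the coefficient of $u_i^3u_j^3$ is
\begin{equation}
E_{ij}=\frac{10}{3}\,\frac{g_i(q_i'-q_i)}{S_i^2}\,
\frac{g_j(q_j'-q_j)}{S_j^2}\,\frac1{(x_i-x_j)^6}\ne0 .
\label{Eij}
\end{equation}
With $\nabla$ the gradient in $Y$ for the above metric, the equations of motion are
\begin{equation}
\frac{d\hat b_i}{dT}=2g_i+2\sum_II_i\,\varepsilon^{|I|}E_I\hat u^I,\qquad
\frac{dY}{dT}=\varepsilon^2\sum_I\varepsilon^{|I|}\hat u^I\,\nabla E_I .
\label{scaled}
\end{equation}

At $\varepsilon=0$ the vector $Y$ is constant and
$\hat u_i=\eta_i(T):=\sqrt{2S_i(T-T_i)}$. Take a loop that surrounds $T_i$ and
$T_j$ but no other $T_l$, and go round it twice. Then all $\eta_l$ return to their
initial values. Let $M_{ij}$ be the corresponding monodromy map.

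Call a function of $T$ {\it simple} if it is a sum of polynomials, each in a
single $\eta_l$. Both $T$ and $dT/d\eta_l$ are polynomials in $\eta_l$. Hence a
primitive of a simple function is simple, and it returns to its initial value
along our loop.

Write $[T]$ for any polynomial in $T$, $[\eta_l]$ for any polynomial in $\eta_l$,
and $[\,*\,]$ for any simple function. Solving (\ref{scaled}) order by order gives
\begin{align*}
\hat b_l&=[T]+\varepsilon^2[T]+\varepsilon^3[\eta_l]+\varepsilon^4[T]
+O(\varepsilon^5),\\
Y&=Y(0)+\varepsilon^2[T]+\varepsilon^4[T]+\varepsilon^5[\,*\,]
+\varepsilon^6[T]+O(\varepsilon^7).
\end{align*}
Substitute these series in a term $\varepsilon^{|I|}\rho(Y)\hat u^I$, with $\rho$
holomorphic, and work modulo $\varepsilon^7$.
\begin{itemize}
\item For $|I|=0,2,4$ the term is a holomorphic function of $Y$ and $\hat b$, and
the result is simple.
\item For $|I|=3$ the term is a constant multiple of
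$\varepsilon^3\rho(Y)\hat b_l^{3/2}$. Only corrections linear in the perturbation
of $\hat b_l$ contribute, and the result is a polynomial in $\eta_l$.
\item For $|I|=5,6$ only the leading order contributes. The monomial $\eta^I$ is
simple unless it has the form $\eta_l^3\eta_{l'}^3$.
\end{itemize}
The monomial $\eta_l^3\eta_{l'}^3$ has zero integral along our loop unless
$\{l,l'\}=\{i,j\}$. Indeed, otherwise one of its two factors is holomorphic inside
the loop, so the integrand is either holomorphic there or changes sign after one
turn.

The remaining integral $\Pi=\oint\eta_i^3\eta_j^3\,dT$ is a nonzero multiple of
the coefficient of $1/T$ in the expansion of $\big((T-T_i)(T-T_j)\big)^{3/2}$ at
infinity. This coefficient is $3(T_i-T_j)^4/128$, so $\Pi\ne0$.

Thus, modulo $\varepsilon^7$, both $\hat b_i$ and $\hat b_j$ increase by
$6\varepsilon^6\Pi E_{ij}$, and the other $\hat b_l$ do not change. Modulo
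$\varepsilon^9$, the vector $Y$ increases by
$\varepsilon^8\Pi\nabla E_{ij}=-6\varepsilon^8\Pi E_{ij}U_{ij}$. This is
(\ref{shift}) with $\kappa_{ij}=6\Pi E_{ij}$.

\begin{lemma}
A system containing two disjoint unequal pairs does not have bounded branching.
\label{twopairs}
\end{lemma}

Proof: Fix $D$. For small $\varepsilon$ the maps $M_{12}^r$, $r=0,\dots,D$, are
defined at our point. They change $\hat b_1$ by
$r\varepsilon^6\kappa_{12}+O(\varepsilon^7)$, so they are all different.

\section*{IV. One charge of the second species}

Lemma \ref{twopairs} does not apply to $n$ unit charges and a single charge
$Q=-\Lambda$. Let this charge be at $y$, and put
$$
p(\zeta)=\prod_{i=1}^n(\zeta-z_i+y)=\sum_{j=0}^nc_j\zeta^j .
$$
Then $\dot y=c_1/c_0$, and (\ref{flow}) gives
$$
\frac{\partial p}{\partial t}=-\frac12p''-\frac Q\zeta\,(p'-\dot yp)+\dot yp',
$$
since both sides have degree less than $n$ and agree at the roots of $p$. In terms
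of coefficients, with $c_n=1$ and $c_{n+1}=0$,
\begin{equation}
\dot c_j=-(j+2)\left(Q+\frac{j+1}2\right)c_{j+2}+(Q+j+1)\frac{c_1c_{j+1}}{c_0},
\qquad 0\le j<n.
\label{coefficients}
\end{equation}

If (\ref{flow}) has bounded branching, so has (\ref{coefficients}) in the domain
$c_0\ne0$. Indeed, finitely many different monodromy maps remain different at a
nearby point where $p$ has simple roots, and their paths can be deformed to avoid
the isolated times at which roots coincide.

In particular, the monodromy maps that fix a given point form a finite group.
Taking linear parts, we see that {\it the variational equation along any algebraic
solution of (\ref{coefficients}) has a finite monodromy group}.

\begin{lemma}
Let $n=2$. If $Q$ is rational and $Q\ne-2,-1/2,-5/4$, the flow is integrable.
Otherwise it does not have bounded branching.
\label{two}
\end{lemma}

Proof: In the time $\tau$ defined by $dt=c_0\,d\tau$ the equations are
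$$
\frac{dc_1}{d\tau}=(Q+2)c_1,\qquad \frac{dc_0}{d\tau}=-(2Q+1)c_0+(Q+1)c_1^2 .
$$
For $Q\ne-5/4$ their solution is
$$
c_1=Be^{(Q+2)\tau},\qquad
\tilde c_0:=c_0-\frac{Q+1}{4Q+5}\,c_1^2=Ce^{-(2Q+1)\tau}.
$$
In the first case of the lemma, a power $J$ of $c_1^{2Q+1}\tilde c_0^{\,Q+2}$ is
a nonconstant rational constant of motion. Since $P_0=Q+2$ and $L=2Q+1$ are
nonzero, the real and imaginary parts of $J$ and $P_1$, together with
${\rm Im}\,P_2$, are five independent constants.

In the other cases take generic constants of integration. Then $\tau$ is
determined by the values of $t,c_0,c_1$:
\begin{itemize}
\item for irrational $Q$, by the two exponentials;
\item for $Q=-5/4$, because $c_0/c_1^2={\rm const}-\tau/4$;
\item for $Q=-2$, because $t=c_0/3+B^2\tau/3+{\rm const}$;
\item for $Q=-1/2$, because $t=C\tau+c_1^2/18+{\rm const}$.
\end{itemize}
The function $t(\tau)$ is entire and transcendental, so by Picard's theorem it
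takes a generic value infinitely often. Join the corresponding points $\tau$ by
paths avoiding the zeros of $c_0$. This gives infinitely many different monodromy
maps at one point.

\begin{lemma}
Let $n=3$ and $Q\ne\pm1,-3$, and suppose that the flow has bounded branching. Put
$$
\beta=\frac{(Q-1)(4Q+9)}{Q+3},\qquad \gamma=(Q+2)(2Q+1).
$$
Then $Q$ and both roots of $6A^2+\beta A-\gamma=0$ are rational, and for each root
the number
$$
\delta(A)=(1-Q-7A)^2-4(\gamma+6A^2)
$$
is the square of a rational number. Only finitely many $Q$ satisfy these
conditions.
\label{three}
\end{lemma}

Proof: By Lemmas \ref{subset} and \ref{two}, $Q$ is rational and $\gamma\ne0$. Put
$a=c_1/c_2^2$, $h=c_0/c_2^3$ and $dt=hc_2^2\,d\sigma$. Equations
(\ref{coefficients}) become $d\ln c_2/d\sigma=(Q+3)a$ and
\begin{align*}
\frac{da}{d\sigma}&=-3(Q+1)h+(Q+2)a-2(Q+3)a^2,\\
\frac{dh}{d\sigma}&=-(2Q+1)h+(Q+1)a^2-3(Q+3)ah .
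\end{align*}
The quadratic equation for $A$ can be written as
$$
(Q+2-2A)(2Q+1+3A)=\frac{3(Q+1)^2A}{Q+3}\ne0 .
$$
Each root therefore gives a fixed point
$$
a=\frac A{Q+3},\qquad h=\frac{(Q+1)a^2}{2Q+1+3A}\ne0 .
$$
The corresponding solution is algebraic, with $t=hc_2^2/(2A)$.

The Jacobian matrix at the fixed point has trace $1-Q-7A$ and determinant
$\gamma+6A^2$. If $\nu_1,\nu_2$ are its eigenvalues, the variations of $(a,h)$
behave as $t^{\nu_i/(2A)}$. Hence both $\nu_i/A$ are rational. Their sum is
$(1-Q)/A-7$, so $A$ is rational. Finally, $\delta(A)=(\nu_1-\nu_2)^2$.

The product of the two values of $\delta$ is $f(Q)/\big(36(Q+3)^2\big)$, where
$$
f=64Q^6+320Q^5+96Q^4-220Q^3+505Q^2+522Q+9 .
$$
The polynomial $f$ has no multiple roots, as Euclid's algorithm modulo $5$ shows.
So $w^2=f(Q)$ is a curve of genus two, and by Faltings' theorem \cite{F} it has
finitely many rational points.

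\begin{lemma}
Let $n=4$. If the flow has bounded branching, then $Q=\pm1$.
\label{four}
\end{lemma}

Proof: Suppose that $Q\ne\pm1$. By Lemmas \ref{subset} and \ref{two}, $Q$ is
rational and $Q\ne-2,-1/2$. Lemma \ref{three} excludes $Q=-3/2$, where $A=1/2$ is
a root and $\delta(A)=-1$. Equations (\ref{coefficients}) have the solution
$$
c_1=c_3=0,\qquad c_2=-2(2Q+3)t,\qquad c_0=(2Q+1)(2Q+3)(t^2-1).
$$
The variations of $c_1$ and $c_3$ form a closed system. For $\chi=c_1/c_0$ it reads
$$
\frac{d^2}{dt^2}\big((t^2-1)\chi\big)+\frac{2(Q+2)}{2Q+1}\frac d{dt}(t\chi)
+\frac{3(Q+1)(Q+4)}{(2Q+1)(2Q+3)}\,\chi=0 .
$$
In the variable $t^2$ this is a hypergeometric equation. Its exponent differences
are $1/2$, $\mu=(s+3)/4$ and $\lambda=w/4$, where
\begin{equation}
s=\frac{3(2Q+3)}{2Q+1},\qquad w^2=s^2-5s-5+\frac{45}s .
\label{curve}
\end{equation}

We use Schwarz's list together with the criterion for reducibility \cite{S,Ki}.
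They show that finite monodromy requires $\mu$ and $\lambda$ to be rational and to
satisfy one of the following four conditions.

\begin{itemize}
\item {\it The denominators of both $\mu$ and $\lambda$ are among $3,4,5$.}

If that of $\mu$ is odd, $s$ is a $2$-adic unit, and (\ref{curve}) gives
$w^2\equiv4 \pmod 8$. The denominator of $\lambda$ is then twice an odd number. If
the denominator of $\mu$ is $4$, then $s$ is an even integer, and the denominator
of $\lambda$ is divisible by $8$. So this case does not occur.

\item {\it $\lambda\in\frac12+{\mathbb Z}$.}

Then $w$ is an integer, and $s$ is a root of $s^3-5s^2-(5+w^2)s+45$. Hence $s$ is
an integer dividing $45$. Of the twelve divisors, only $s=1,3,5,9,-3,-5$ make the
right-hand side of (\ref{curve}) a square.

\item {\it $\mu\in\frac12+{\mathbb Z}$.}

Then $s\equiv3\pmod4$ is an integer, and so is $sw$. With the odd number
$B=8s^2-20s-45$ we have
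$$
(8sw)^2-B^2=135(8s-15).
$$
Thus $135\,|8s-15|\ge2|B|-1$, which gives $|s|\le68$. If a prime divides $s$ to a
higher power than it divides $45$, the excess is even by (\ref{curve}). So either
$s$ divides $45$, and we are back in the previous list, or $s=-49$. In the latter
case $49w^2=129364$, which is not a square.

\item {\it $\mu\pm\lambda\in\frac12+{\mathbb Z}$.}

After changing the sign of $w$ if necessary, $w=s+j$ with an integer
$j\equiv1\pmod4$. By (\ref{curve}), $\xi=(2j+5)s$ satisfies
$$
\xi^2+(j^2+5)\xi=45(2j+5),
$$
so both roots of this equation are odd integers. As an equation for $j$ it has the
discriminant $4G(\xi)$, where $G=2025+225\xi-5\xi^2-\xi^3$. Hence $G$ is a square
at each root.

One of the roots has $|\xi|\le15$. For $j>0$ this is the positive root, because
$G<0$ when $\xi\ge17$. For $j<0$ the root of smaller modulus has
$|\xi|\le90\,|2j+5|/(j^2+5)\le15$. Among the sixteen odd numbers in this range,
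$G$ is a square only at $\xi=9,15,-5,-9,-15$. These give $j=5,1,-3,-7,-15$, and
then $s=1,5,9,-3,\,15/7,\,1/5$.
\end{itemize}

Now $2Q=(9-s)/(s-3)$. The value $s=3$ corresponds to no $Q$, and $s=1,5,9,-3$ give
the excluded values $Q=-2,1,0,-1$. There remain $Q=-7/8,\,-4,\,-11/7$. For these
the discriminant $\beta^2+24\gamma$ equals $954/17^2$, $1561$ and $2241/35^2$
respectively. None of them is a square, contrary to Lemmas \ref{subset} and
\ref{three}. This completes the proof.

\section*{V. Two species of charges}

We can now answer the question of Section I. Exchanging the two species and
rescaling time replaces $\Lambda$ by $1/\Lambda$, so we may assume $n\ge m$.

\begin{proposition}
Consider $n$ charges $1$ and $m$ charges $-\Lambda$, where $n\ge m\ge1$ and
$\Lambda\ne0$ is real.
\begin{itemize}
\item If $n+m\ge5$, or $n=m=2$, the flow (\ref{flow}) is integrable if and only if
$\Lambda=\pm1$.
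\item If $n=3$, $m=1$, it is integrable for $\Lambda=\pm1$. Any other integrable
value lies in a finite set of rational numbers, which does not contain
$1/2$, $5/4$ or $2$.
\item If $n=2$, $m=1$, it is integrable if and only if $\Lambda$ is rational and
different from $1/2$, $5/4$ and $2$.
\item If $n=m=1$, it is always integrable.
\end{itemize}
\label{classification}
\end{proposition}

Proof: The values $\Lambda=\pm1$ were treated in Section I. Let $\Lambda\ne\pm1$.
By Lemma \ref{bounded}, an integrable flow has bounded branching.
\begin{itemize}
\item If $m\ge2$, there are two disjoint unequal pairs, and Lemma \ref{twopairs}
applies.
\item If $m=1$ and $n\ge4$, we use Lemmas \ref{subset} and \ref{four}.
\item If $m=1$ and $n=3$, we use Lemmas \ref{subset}, \ref{two} and \ref{three}.
The finite set consists of $\Lambda=3$ and the values allowed by these lemmas.
\item The case $n=2$, $m=1$ is Lemma \ref{two}. For $n=m=1$ the three constants
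given by (\ref{moments}) suffice.
\end{itemize}

In particular, at $\Lambda=2$ the flow is not integrable for any system of three
or more charges in which both species are present.

\section*{VI. Absence of further constants of motion}

So far we have only shown that some of the $2N-1$ constants are missing. With four
unequal pairs, the maps of Lemma \ref{collision} are enough to find all the
constants.

\begin{proposition}
Let $N\ge9$, and suppose that the charges contain four disjoint unequal pairs. Then
$\mathcal F={\mathbb C}(P_1,P_2)$. Every rational constant of motion of
(\ref{flow}) is a rational function of
$$
{\rm Re}\,P_1,\qquad {\rm Im}\,P_1,\qquad {\rm Im}\,P_2
$$
and, when $L=0$, of ${\rm Re}\,P_2$.
\label{none}
\end{proposition}

Proof: We use the notation of Section III with $k=4$.

{\it Choice of the pairs.} Attach a number $r$ to each coordinate of $Y$: to $x_i$
the number $(q_i^2+q_i'^2)/S_i$, and to $y_l$ the value of its charge. We can choose
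the pairs so that these numbers are not all equal.

Indeed, suppose that they all equal $r$. Then $q_1^2+q_1'^2=r(q_1+q_1')$. Since
$q_1\ne q_1'$, neither of these two charges equals $r$, and one of them, say
$q_1'$, differs from $-r$. Exchange $q_1$ with an unpaired charge. The new pair
$(r,q_1')$ is unequal, and the number $q_1\ne r$ now appears.

{\it Restriction to $u=0$.} Let $F\in\mathcal F$ be nonzero. Write
$F=\varepsilon^df(\hat u,Y,\varepsilon)$, where $F_0=f|_{\varepsilon=0}$ is a
nonzero rational function, homogeneous of degree $d$ in $\hat u$. We work near a
generic point $(\hat u,Y)$, where $f$ is holomorphic.

Let $X_{ij}$ be the vector in brackets in (\ref{shift}), including its
$O(\varepsilon)$ term. The map $M_{ij}$ preserves $f$ and moves $(\hat b,Y)$ by
$O(\varepsilon^6)$. Taylor's formula therefore gives
\begin{equation}
X_{ij}f=O(\varepsilon^4).
\label{kill}
\end{equation}
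Since $\partial/\partial b=\varepsilon^{-2}\partial/\partial\hat b$, the leading
term of (\ref{kill}) is
$$
\left(\frac{\partial}{\partial\hat b_i}+\frac{\partial}{\partial\hat b_j}\right)F_0=0 .
$$
The vectors $e_i+e_j$ span ${\mathbb C}^4$. Hence $F_0$ depends only on $Y$, and
$d=0$. It follows that $F\mapsto F_0$ is an embedding of $\mathcal F$ into
${\mathbb C}(Y)$. Let $\mathcal F_0$ be its image. From now on $P_k$ also denotes
the restriction of the moment to $u=0$.

{\it Two vector fields.} The $b$-components of $X_{12}+X_{34}-X_{13}-X_{24}$ are
$O(\varepsilon)$. They can be cancelled exactly by adding multiples of the $X_{ij}$
with coefficients $O(\varepsilon)$. Then (\ref{kill}) gives, as $\varepsilon\to0$,
\begin{equation}
WF_0=0,\qquad W=U_{12}+U_{34}-U_{13}-U_{24}.
\label{W}
\end{equation}

By (\ref{scaled}), the vector field of the flow is
$\sum_i2g_i\,\partial/\partial b_i+v_0+O(\varepsilon)$. Here $v_0$ is the field
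(\ref{flow}) for the system in which each pair is merged into one charge $S_i$.
Choose constants $h_{ij}=h_{ji}$ with $\sum_{j\ne i}h_{ij}=2g_i$. Cancelling the
$b$-components in the same way, we obtain
$$
\dot F=ZF_0+O(\varepsilon),\qquad Z=v_0+\sum_{i<j}h_{ij}U_{ij}.
$$
Since $\dot F\in\mathcal F$, the field $\mathcal F_0$ is closed under $Z$.

We have $U_{ij}P_1=0$, $U_{ij}P_2=2$ and $U_{ij}P_3=3(x_i+x_j)$. Therefore $W$
annihilates $P_1,P_2,P_3$ and all $y_l$. Applying (\ref{moments}) to the merged
system, we also find
$$
ZP_1=0,\qquad ZP_2=2L,\qquad ZP_3=3(P_0P_1-\ell),
$$
where
$$
\ell=\sum_i(q_i^2+q_i'^2)x_i+\sum_lQ_l^2y_l
$$
and $Q_l$ is the charge at $y_l$.

{\it Elimination of $y$.} The field $W$ is nonzero, and $P_1,P_2,P_3,y$ are
independent functions whose number is one less than the dimension of $Y$-space. By
(\ref{W}), locally $F_0=\Phi(P_1,P_2,P_3,y)$. The partial derivatives of $\Phi$
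are rational functions of $Y$ annihilated by $W$.

Let $\Gamma$ be an irreducible component of a generic curve
$\sum_iS_ix_i^k={\rm const}$, $k=1,2,3$, in $x$-space. Then choose $y$ generic.
Every rational function annihilated by $W$ is constant on $\Gamma\times\{y\}$, and
this applies to $ZF_0\in\mathcal F_0$. Hence
$$
-3\,\frac{\partial\Phi}{\partial P_3}\,\ell
+\sum_l\frac{\partial\Phi}{\partial y_l}\sum_i\frac{S_i}{y_l-x_i}
$$
is constant on $\Gamma$.

The function $x_1$ is not constant on $\Gamma$, because $Wx_1\ne0$. Since $y$ is
generic, for each $l$ there is a point of $\Gamma$ at which $x_1=y_l$ and no other
equality $x_i=y_{l'}$ holds. Absence of a pole at this point gives
$\partial\Phi/\partial y_l=0$. Thus every element of $\mathcal F_0$ is locally a
function of $P_1,P_2,P_3$.

{\it Elimination of $P_3$.} The last conclusion applies also to
$$
ZF_0=2L\frac{\partial\Phi}{\partial P_2}
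+3(P_0P_1-\ell)\frac{\partial\Phi}{\partial P_3}.
$$
If $\partial\Phi/\partial P_3\ne0$, then $d\ell$ is a linear combination of
$dP_1,dP_2,dP_3$. This means that the numbers $r$ are the values of one quadratic
polynomial at the coordinates of $Y$, for generic $Y$. Their third divided
differences then vanish identically in $Y$, which forces all the numbers $r$ to be
equal. Our choice of pairs excludes this.

So $F_0$ is algebraic over ${\mathbb C}(P_1,P_2)$. Since $F\mapsto F_0$ is an
embedding, the same holds for $F$. The generic level sets of $(P_1,P_2)$ in
${\mathbb C}^N$ are irreducible quadrics, and therefore
$F\in{\mathbb C}(P_1,P_2)$.

Finally, let $R(z,z^*)$ be a rational constant of motion. Apply Lemma
\ref{bounded} to each argument of $R$. It shows that $R$ is a rational function of
$P_1,P_2,P_1^*,P_2^*$. By (\ref{moments}), such a function is conserved if and
only if $L=0$ or it does not depend on ${\rm Re}\,P_2$. This completes the proof.

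For two species, the proposition applies whenever $n,m\ge4$, $n+m\ge9$ and
$\Lambda\ne0,\pm1$. Instead of the conjectured $2(n+m)-1$ constants there are
exactly three, or four when $L=0$.

\section*{VII. Conclusion}

The conjecture of \cite{L1,L2} holds for all numbers of charges only at the
Calogero-Moser values $\Lambda=\pm1$. Formula (\ref{Eij}) explains why. Equal
charges form a pair with no third moment, and opposite charges form a pair with
zero total charge. Any other two pairs interact, at a simultaneous collision, in
a way that makes the solution branch infinitely often. The ratio $\Lambda=2$ is
special for the equilibria, but it does not make the dynamics integrable.

The negative statements of Proposition \ref{classification} require only
arbitrarily small loops near a collision. For such loops the proof of Lemma
\ref{bounded} works with one fixed generic $w$. By the scaling used in Lemma
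\ref{subset}, these statements therefore extend to the flows in external
potentials introduced in \cite{L2}, whose scaling limit at a collision is
(\ref{flow}).

Two questions remain open. First, we have not shown that the finite set in the case
$n=3$, $m=1$ contains no integrable value. Second, Proposition \ref{none} does not
cover systems with fewer than four unequal pairs or fewer than nine charges. For
the non-integrable systems among these we do not know the exact number of
constants of motion.

\end{document}
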